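\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Asymptotics for the three-wave interaction]
{Asymptotics for the three-wave resonant interaction \\ with arbitrary square integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We prove that every $L^2$ solution of the non-explosive three-wave resonant interaction equations on the line splits, as $t \to \pm\infty$, into three rigidly translating profiles and an error that vanishes in $L^2$. No smallness, decay, or genericity is assumed. The result covers soliton exchange and stimulated backscatter, and it extends to the skew-Hermitian $N$-wave equations. We also compute the scattering data of the outgoing profiles. The solitons retained by the middle wave are given by the greatest common inner divisor of the components of an eigenfunction of the $3 \times 3$ Lax operator.
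\end{abstract}

\maketitle

\section{Introduction}
We study the three-wave resonant interaction equations
\begin{align}\label{twri}
(\partial_t + c_j \partial_x) q_j = \gamma_j \bar{q}_l \bar{q}_m, \qquad \{j,l,m\} = \{1,2,3\}, \quad x \in \R,
\end{align}
where $c_1 > c_2 > c_3$ and $\gamma_j = \pm 1$. If the three signs agree, smooth solutions can blow up \cite{ZM1973, R2012}. Our main result is that for every other choice of signs, and for all initial data in $L^2(\R)$, the interaction dies out: there are profiles $q_j^+ \in L^2(\R)$ such that
\begin{align}\label{separation}
\lim_{t \to \infty} \| q_j(\cdot, t) - q_j^+(\cdot - c_j t) \|_{L^2(\R)} = 0, \qquad j = 1,2,3.
\end{align}
We also identify the outcome. The initial data have a $3 \times 3$ scattering matrix $S(k)$, and each profile has a pair $a_j(k), b_j(k)$ of Zakharov--Shabat scattering coefficients. In the normalization of Section \ref{mainsec}, all six coefficients are elementary expressions in $S$ and $a_2$, and
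\begin{align}\label{a2formula}
a_2(k) = \cI(k) \exp\bigg( \frac{1}{2\pi i} \int_\R \frac{\log(1 - \eta |S_{13}(s)|^2)}{s-k}\, ds \bigg), \qquad \im k > 0,
\end{align}
where $\eta = \gamma_1\gamma_3$. For stimulated backscatter ($\eta = -1$) we have $\cI = 1$. For soliton exchange ($\eta = 1$), $\cI$ is the greatest common inner divisor of the components of an eigenfunction built from the initial data. In this case we also obtain a formula for the profiles themselves.

No phase correction is needed in (\ref{separation}), although the data may have non-integrable tails. There are also no exceptional data. The analytic minors of $S$ may have real zeros, multiple zeros, infinitely many zeros, or singular inner factors.

The proof begins with the Manley--Rowe conservation laws. The speeds $c_j$ divide the half-plane $t > 0$ into sectors, and the main task is to show that no mass remains inside a sector. If $\eta = 1$, every sector has a complete family of monotone quantities, and the same is true for the skew-Hermitian $N$-wave equations. If $\eta = -1$, monotonicity fails in one sector. There we exploit the signs of the phases in the Lax pair, as in the Deift--Zhou method \cite{DZ1993}, but we replace contour deformations by a convexity argument in Hardy spaces. This gives lower bounds for the mass on each side of a point of the sector, and the two bounds add up to the total mass. We obtain no rate of convergence.

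The inverse scattering transform for (\ref{twri}) is due to Zakharov and Manakov \cite{ZM1973, ZM1975} and to Kaup \cite{K1976}; see also \cite{KRB1979}. These authors derived the factorization of $S$ and the exchange of solitons under the hypothesis that the waves separate. Buckingham, Jenkins, and Miller \cite[Section 1.2]{BJM2017} pointed out that they knew no proof of a precise form of this hypothesis. Global existence of smooth solutions is shown in \cite[Theorem 9.2.3]{R2012}, and inverse scattering for generic data was developed in \cite{BC1984}. The closest asymptotic result known to us is that of Yang and Fan \cite{YF2021}. It concerns $\eta = 1$ and generic data in a weighted Sobolev space, with finitely many simple eigenvalues and no spectral singularities. To our knowledge, (\ref{separation}) was open in both regimes even for general data in $C_c^\infty(\R)$.

Several of our tools are borrowed. The use of conservation laws to bound integrals along characteristics comes from the theory of discrete velocity Boltzmann equations, for which Beale \cite{B1986} proved an analogue of (\ref{separation}). Our treatment of $L^2$ potentials by bounded analytic functions and trace formulas follows the $2 \times 2$ theory in \cite{SW1998, D2006, TT2012}. Combining a trace formula with semicontinuity is a device familiar from \cite{KS2003}.

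Section \ref{mainsec} states four theorems, and Section \ref{laxsec} collects the consequences of the Lax pair that we need. The theorems are proved in Sections \ref{sec1}--\ref{sec4}. Appendix \ref{appA} treats the Cauchy problem in $L^2$, and Appendix \ref{appB} treats direct scattering for $L^2$ potentials.

\section{Main results}\label{mainsec}
Let $n \geq 3$. Let $\Lambda = \diag(\lambda_1, \dots, \lambda_n)$ and $M = \diag(\mu_1, \dots, \mu_n)$ be real matrices with $\lambda_1 > \dots > \lambda_n$, and let $E = \diag(\epsilon_1, \dots, \epsilon_n)$ with $\epsilon_i = \pm 1$. Put
$$\lambda_{ij} \doteq \lambda_i - \lambda_j, \qquad c_{ij} \doteq -\frac{\mu_i - \mu_j}{\lambda_{ij}}, \qquad i \neq j.$$
The $N$-wave equations, with $N = n(n-1)/2$, for an $n \times n$ matrix $U(x,t)$ with zero diagonal are
\begin{align}\label{Nwave}
(\partial_t + c_{ij}\partial_x) U_{ij} = \sum_{l \neq i,j} (c_{lj} - c_{il}) U_{il} U_{lj}, \qquad U^\dagger = -EUE.
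\end{align}
Solutions are understood in the sense of Appendix \ref{appA}. In all cases considered below they exist globally and are unique. Constants $C$ depend only on $\Lambda$ and $M$. The speeds $c_{ij}$, $i<j$, need not be distinct.

\begin{theorem}[Separation for the $N$-wave equations]\label{th1}
Suppose $E = I$, and let $U$ be the solution of (\ref{Nwave}) with initial data $U_0 \in L^2(\R)$. Then there are functions $U_{ij}^\pm \in L^2(\R)$ such that
\begin{align}\label{limit}
U_{ij}(y + c_{ij}t, t) \to U_{ij}^\pm(y), \qquad t \to \pm\infty,
\end{align}
in $L^2(\R)$ and for almost every $y$. Moreover, for almost every $y$ and all $t$,
\begin{align}\label{supbound}
|U_{ij}(y + c_{ij}t, t) - U_{ij}(y,0)| \leq C\|U_0\|_{L^2}^2.
\end{align}
\end{theorem}
\begin{proof}
See Section \ref{sec1}.
\end{proof}

To recover (\ref{twri}), let $n = 3$ and define the positive numbers
$$\alpha_1 \doteq c_2 - c_3, \qquad \alpha_2 \doteq c_1 - c_3, \qquad \alpha_3 \doteq c_1 - c_2.$$
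Since $\alpha_2 = \alpha_1 + \alpha_3$ and $\alpha_2c_2 = \alpha_1c_1 + \alpha_3c_3$, we can choose $\Lambda$ and $M$ so that $(\lambda_{12}, \lambda_{13}, \lambda_{23}) = (\alpha_1, \alpha_2, \alpha_3)$ and $(c_{12}, c_{13}, c_{23}) = (c_1, c_2, c_3)$. With $\eta = \pm 1$ and
\begin{align}\label{Udef}
E = \diag(1, \eta, \eta), \qquad U = \begin{pmatrix} 0 & u_1 & u_2 \\ -\eta\bar{u}_1 & 0 & u_3 \\ -\eta\bar{u}_2 & -\bar{u}_3 & 0 \end{pmatrix},
\end{align}
equation (\ref{Nwave}) becomes
\begin{align}\label{three}
\begin{cases}
(\partial_t + c_1\partial_x)u_1 = \alpha_1 u_2\bar{u}_3, \\
(\partial_t + c_2\partial_x)u_2 = -\alpha_2 u_1u_3, \\
(\partial_t + c_3\partial_x)u_3 = \eta\alpha_3 \bar{u}_1u_2.
\end{cases}
\end{align}
The functions $q_1 = \sqrt{\alpha_2\alpha_3}\,u_1$, $q_2 = \sqrt{\alpha_1\alpha_3}\,\bar{u}_2$, $q_3 = \sqrt{\alpha_1\alpha_2}\,u_3$ then satisfy (\ref{twri}) with signs $(1,-1,\eta)$. The substitutions $q \to -q$ and $x \to -x$ reduce any triple of signs which are not all equal to this form. Hence the next theorem contains (\ref{separation}).

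\begin{theorem}[Separation for the three-wave equations]\label{th2}
Let $\eta = 1$ or $\eta = -1$. Then (\ref{limit}) and (\ref{supbound}) hold for every solution of (\ref{three}) with initial data in $L^2(\R)$. In particular, the limits $u_j^\pm \doteq \lim_{t \to \pm\infty} u_j(\cdot + c_jt, t)$ exist in $L^2(\R)$.
\end{theorem}
\begin{proof}
See Section \ref{sec2}.
\end{proof}

The description of $u_j^+$ requires some notation. For $U \in C_c^\infty(\R)$ of the form (\ref{Udef}), let $\Psi(x,k)$ and $\Phi(x,k)$ be the solutions of
\begin{align}\label{Xeq}
X_x = ik[\Lambda, X] + UX
\end{align}
which equal $I$ near $x = +\infty$ and $x = -\infty$, respectively. Define
\begin{align}\label{Sdef}
\begin{gathered}
S(k) \doteq e^{-ikx\Lambda}\Phi^{-1}\Psi e^{ikx\Lambda}, \\
f \doteq \Psi e_1, \quad g \doteq \Phi e_3, \quad h \doteq e_1^T\Phi^{-1}, \quad \ell \doteq e_3^T\Psi^{-1}, \quad w \doteq \ell^T \times h^T,
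\end{gathered}
\end{align}
where $e_1,e_2,e_3$ is the standard basis and $\times$ is the bilinear cross product. Lemma \ref{L2lemma} extends these definitions to $U \in L^2(\R)$, for almost every real $k$. The five vectors continue analytically to $\C_+ \doteq \{\im k > 0\}$, and for $\eta = 1$ they belong to $H^\infty$. All Hardy spaces are those of $\C_+$; we refer to \cite[Chapter II]{G2007} for inner and outer functions.

Let $U^{(j)}$ be the matrix (\ref{Udef}) in which $u_j$ is replaced by $u_j^+$ and the other two fields by zero. Objects associated with $U^{(j)}$ carry the superscript $(j)$. The Zakharov--Shabat coefficients $a_j, b_j$ of $u_j^+$ are defined by
\begin{gather*}
S^{(1)} = \begin{pmatrix} a_1 & -\eta\bar{b}_1 & 0 \\ b_1 & \bar{a}_1 & 0 \\ 0 & 0 & 1 \end{pmatrix}, \qquad
S^{(2)} = \begin{pmatrix} a_2 & 0 & -\eta\bar{b}_2 \\ 0 & 1 & 0 \\ b_2 & 0 & \bar{a}_2 \end{pmatrix}, \\
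S^{(3)} = \begin{pmatrix} 1 & 0 & 0 \\ 0 & a_3 & -\bar{b}_3 \\ 0 & b_3 & \bar{a}_3 \end{pmatrix}.
\end{gather*}

\begin{theorem}[Scattering data of the outgoing waves]\label{th3}
In the setting of Theorem \ref{th2}, let $S$ and $w$ be computed from the initial data. Then $S = S^{(3)}S^{(2)}S^{(1)}$ almost everywhere on $\R$, so that
\begin{align}\label{abformulas}
a_1 = \frac{S_{11}}{a_2}, \quad \bar{b}_1 = -\eta\frac{S_{12}}{a_2}, \quad \bar{b}_2 = -\eta S_{13}, \quad a_3 = \frac{\bar{S}_{33}}{a_2}, \quad b_3 = -\frac{\bar{S}_{23}}{a_2}.
\end{align}
The function $a_2$ is given by (\ref{a2formula}), where
\begin{itemize}
\item $\cI = 1$ if $\eta = -1$;
\item $\cI$ is the greatest common inner divisor of the components of $w(0, \cdot)$, normalized by $\cI(i\kappa) \to 1$ as $\kappa \to +\infty$, if $\eta = 1$.
\end{itemize}
\end{theorem}
\begin{proof}
See Section \ref{sec3}.
\end{proof}

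\begin{remark}[Exchange of solitons and mass]\upshape
The solitons carried by $u_j^+$ correspond to the zeros of $a_j$ in $\C_+$. Thus, for $\eta = 1$, the outgoing middle wave has an eigenvalue of multiplicity $r$ at $k_0$ exactly when the vector $w(0,\cdot)$ vanishes to order $r$ there. The remaining inner factors of $S_{11}$ and $\bar{S}_{33}$ go to the fast and the slow wave, respectively. For both signs of $\eta$, Lemma \ref{L2lemma} and (\ref{a2formula}) give
$$\frac{\|u_2^+\|_{L^2}^2}{\alpha_2} = -\frac{\eta}{2\pi}\int_\R \log(1 - \eta|S_{13}|^2)\, dk - \lim_{\kappa \to \infty} \kappa\log|\cI(i\kappa)|.$$
The norms of $u_1^+$ and $u_3^+$ then follow from the conservation laws (\ref{MR}).
\end{remark}

In general $a_j$ and $b_j$ do not determine $u_j^+$, since they do not locate the solitons. Our last theorem removes this ambiguity when $\eta = 1$. Let $v \not\equiv 0$ be a row of three $H^\infty$ functions. By the Beurling--Lax theorem \cite{L1959},
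\begin{align}\label{BL}
\{\phi \in H^2(\C^3) \, | \, v\phi = 0\} = Q H^2(\C^2)
\end{align}
for a $3 \times 2$ matrix $Q \in H^\infty$ with $Q^\dagger Q = I$ almost everywhere on $\R$, and $Q$ is unique up to a constant unitary right factor. We call $Q$ an inner basis for $v$.

\begin{theorem}[Formula for the outgoing waves]\label{th4}
Let $\eta = 1$, and let $f,g,h,\ell,w$ be computed from the initial data at the point $y \in \R$. The rows $\ell$, $w^T$, $h$ have unique inner bases $Q_1$, $Q_2$, $Q_3$ which tend to $(e_1,e_2)$, $(e_1,e_3)$, $(e_3,e_2)$, respectively, as $k = i\kappa \to i\infty$. The second components of
$$Q_1^\dagger f, \qquad Q_2^\dagger h^T, \qquad Q_3^\dagger g \qquad (k \in \R)$$
are boundary values of functions $F_1(y,\cdot), F_2(y,\cdot), F_3(y,\cdot) \in H^\infty$, and
\begin{align*}
\big(\bar{u}_1^+, \, u_2^+, \, u_3^+\big) = \lim_{\kappa \to \infty} \kappa \big(\alpha_1F_1, \, -\alpha_2F_2, \, \alpha_3F_3\big)(\cdot, i\kappa) \quad \text{in } L^2(\R).
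\end{align*}
\end{theorem}
\begin{proof}
See Section \ref{sec4}.
\end{proof}

\section{Lax pair}\label{laxsec}
With $V_{ij} \doteq -c_{ij}U_{ij}$ and $V_{ii} \doteq 0$, equation (\ref{Nwave}) expresses the compatibility of the system \cite{ZM1973, AH1975}
\begin{align}\label{lax}
\psi_x = (ik\Lambda + U)\psi, \qquad \psi_t = (ikM + V)\psi.
\end{align}
For a point $P = (x,t)$ we write
$$\Theta(P) \doteq x\Lambda + tM = \diag(\theta_1, \dots, \theta_n), \qquad \theta_{ij} \doteq \theta_i - \theta_j = \lambda_{ij}(x - c_{ij}t).$$

\subsection{Conservation laws}
The relation $\lambda_{ij}c_{ij} = \lambda_{il}c_{il} + \lambda_{lj}c_{lj}$ can be written as
\begin{align}\label{speeds}
\lambda_{il}(c_{lj} - c_{il}) = \lambda_{ij}(c_{lj} - c_{ij}).
\end{align}
It shows that $c_{ij}, c_{il}, c_{lj}$ are pairwise distinct whenever the coefficient $c_{lj} - c_{il}$ in (\ref{Nwave}) is nonzero. For a smooth solution,
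$$(\partial_t + c_{ij}\partial_x)(U_{ij}U_{ji}) = \sum_{l \neq i,j} (c_{lj} - c_{il})(U_{il}U_{lj}U_{ji} - U_{ij}U_{jl}U_{li}).$$
The last bracket is antisymmetric in $(j,l)$, while $(c_{lj} - c_{il})/\lambda_{ij}$ is symmetric by (\ref{speeds}). Since $U_{ij}U_{ji} = -\epsilon_i\epsilon_j|U_{ij}|^2$, we obtain the Manley--Rowe relations
\begin{align}\label{MR}
\sum_{j \neq i} \frac{\epsilon_i\epsilon_j}{\lambda_{ij}} (\partial_t + c_{ij}\partial_x)|U_{ij}|^2 = 0, \qquad i = 1, \dots, n.
\end{align}
Define
$$m_i(x,t) \doteq \sum_{j \neq i} \frac{\epsilon_i\epsilon_j}{\lambda_{ij}} \int_x^\infty |U_{ij}(x',t)|^2 dx'.$$
Along any line $x = y + vt$, equation (\ref{MR}) gives
\begin{align}\label{flux}
\frac{d}{dt} m_i(y + vt, t) = \sum_{j \neq i} \epsilon_i\epsilon_j \frac{c_{ij} - v}{\lambda_{ij}} |U_{ij}(y + vt, t)|^2.
\end{align}
By Lemma \ref{cauchylemma}, this holds in integrated form for all $L^2$ solutions.

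For the system (\ref{three}) we also write
\begin{align}\label{KL}
K \doteq \int_x^\infty \bigg(\frac{|u_1|^2}{\alpha_1} + \frac{|u_2|^2}{\alpha_2}\bigg)dx', \qquad
L \doteq \int_x^\infty \bigg(\frac{|u_1|^2}{\alpha_1} + \frac{|u_3|^2}{\alpha_3}\bigg)dx'.
\end{align}
Then $K = \eta m_1$, and $K_0 \doteq K|_{x = -\infty}$ is conserved. If $\eta = -1$, then $L = m_2$.

Set $m \doteq \sum_i \lambda_im_i$ if $E = I$, and $m \doteq K + L$ if $\eta = -1$. In both cases $m$ is a linear combination of the $m_i$ of the form
\begin{align}\label{mass}
m(x,t) = \sum_{i<j} \beta_{ij}\int_x^\infty |U_{ij}|^2dx', \qquad \beta_{ij} > 0.
\end{align}
We call $m(x,t)$ the mass to the right of $x$. The total mass is conserved, so $|m_i| \leq C\|U_0\|_{L^2}^2$ everywhere.

\subsection{Evolution of the eigenfunctions}
Let $U$ be an $L^2$ solution of (\ref{three}). For $P = (x,t)$, we let $\Psi(P)$, $\Phi(P)$, $f(P)$, and so on denote the functions of $k$ associated with the potential $U(\cdot,t)$ at the point $x$. The matrix $S$ always refers to $t = 0$.

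\begin{lemma}\label{evolutionlemma}
For every $P$ and almost every $k \in \R$,
\begin{align}\label{Shat}
\hat{S} \doteq \Phi(P)^{-1}\Psi(P) = e^{ik\Theta(P)}Se^{-ik\Theta(P)}, \qquad w = \hat{S}_{11}\Psi e_2 - \hat{S}_{12}\Psi e_1.
\end{align}
Suppose $\eta = 1$. Given two points $P_0$ and $P$, let $\theta_j \doteq \theta_j(P - P_0)$. Then there is a matrix $T(k)$ with $\det T = e^{ik(\theta_1 + \theta_2 + \theta_3)}$ such that
\begin{align}\label{transport}
\begin{gathered}
f(P) = e^{-ik\theta_1}Tf(P_0), \quad w(P) = e^{-ik\theta_2}Tw(P_0), \quad g(P) = e^{-ik\theta_3}Tg(P_0), \\
h(P) = e^{ik\theta_1}h(P_0)T^{-1}, \qquad \ell(P) = e^{ik\theta_3}\ell(P_0)T^{-1},
\end{gathered}
\end{align}
and such that $e^{-ik\min_j\theta_j}T$ and $e^{ik\max_j\theta_j}T^{-1}$ lie in $H^\infty$ with operator norm at most $1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{cauchylemma} and \ref{L2lemma}, it is enough to consider initial data in $C_c^\infty$. Then $\Psi e^{ik\Theta}$ and $\Phi e^{ik\Theta}$ solve both equations in (\ref{lax}), because they do so near $x = +\infty$ and $x = -\infty$, respectively. This gives the first identity in (\ref{Shat}). If $r_1, r_2, r_3$ are the rows of $\Psi^{-1}$, then $\ell = r_3$ and $h = \sum_j \hat{S}_{1j}r_j$. Since $\det\Psi = 1$, we have $r_3^T \times r_1^T = \Psi e_2$ and $r_3^T \times r_2^T = -\Psi e_1$. This gives the second identity.

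The relations (\ref{transport}) hold for the transfer matrix
$$T \doteq \Psi(P)e^{ik\Theta(P - P_0)}\Psi(P_0)^{-1} = \Phi(P)e^{ik\Theta(P - P_0)}\Phi(P_0)^{-1}.$$
If $\eta = 1$, then $U$ and $V$ are skew-Hermitian. Along the segment $P_0 + s(P - P_0)$, $0 \leq s \leq 1$, a vector solution of (\ref{lax}) therefore satisfies
$$\frac{d}{ds}|\psi|^2 = -2(\im k)\, \psi^\dagger\Theta(P - P_0)\psi.$$
The two bounds on $T$ follow.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec1}
The substitution $U(x,t) \to -U(-x,-t)$ preserves (\ref{Nwave}), so we only consider $t \geq 0$.

Let $c < c'$ be consecutive elements of the set of speeds $\{c_{ij}\}$, and put
$$\xi \doteq x - ct, \qquad \xi' \doteq c't - x.$$
We say that a function of $(x,t)$ \emph{settles} in the sector $(c,c')$ if it has a finite limit as $\min(\xi,\xi') \to \infty$. Moving forward in time at speed $c'$ increases $\xi$ and fixes $\xi'$, while moving at speed $c$ increases $\xi'$ and fixes $\xi$. Hence a bounded function settles if it is nonincreasing along all lines of speeds $c$ and $c'$, or nondecreasing along all of them.

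\subsection{A criterion for separation}
The next proposition applies both for $E = I$ and for $\eta = -1$.

\begin{proposition}\label{criterion}
Suppose that
\begin{enumerate}[$(a)$]
\item for each speed $c$, each pair $(i,j)$ with $c_{ij} \neq c$, and each $y \in \R$,
$$\int_0^\infty |U_{ij}(y + ct, t)|^2dt \leq C\|U_0\|_{L^2}^2;$$
\item $m$ settles in every sector between consecutive speeds.
\end{enumerate}
Then (\ref{supbound}) holds for $t \geq 0$, and (\ref{limit}) holds as $t \to +\infty$.
\end{proposition}
\begin{proof}
In each nonzero term on the right-hand side of (\ref{Nwave}), both factors have speeds different from $c_{ij}$. By $(a)$ and the Cauchy--Schwarz inequality,
$$\int_0^\infty \Big|\frac{d}{dt}U_{ij}(y + c_{ij}t,t)\Big| dt \leq C\|U_0\|_{L^2}^2$$
for almost every $y$. This proves (\ref{supbound}) and the pointwise convergence in (\ref{limit}). The limit lies in $L^2$ by Fatou's lemma, and (\ref{limit}) holds in $L^2(-R,R)$ for each $R$ by dominated convergence. It remains to show that
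\begin{align}\label{tight}
\lim_{R \to \infty}\limsup_{t \to \infty}\int_{|x - c_{ij}t| > R}|U_{ij}(x,t)|^2dx = 0.
\end{align}

Fix $R$ and a speed $c$. The mass in the strip $|x - ct| \leq R$ is $m(ct - R,t) - m(ct + R,t)$. It converges as $t \to \infty$, by (\ref{flux}) and $(a)$. We have just seen that the contribution of the entries of speed $c$ converges. The contribution of the other entries therefore converges as well. By $(a)$ and Fubini's theorem it is integrable in $t$, so its limit is zero.

Next consider the mass outside all the strips. Between two consecutive strips it equals $m(ct + R,t) - m(c't - R,t)$. By $(b)$, this tends to zero as $R \to \infty$, uniformly for $(c' - c)t \geq 2R$. If $c$ is the largest speed, then $m(ct + R,t)$ is nonincreasing by (\ref{flux}) and (\ref{mass}). It is thus at most $m(R,0)$, which tends to zero as $R \to \infty$. The mass to the left of the slowest strip is handled in the same way. Together with the preceding paragraph, this proves (\ref{tight}).
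\end{proof}

\subsection{Monotone quantities}
Let $E = I$. For $A \subset \{1, \dots, n\}$, put $m_A \doteq \sum_{i \in A}m_i$. When (\ref{flux}) is summed over $i \in A$, the terms with $j \in A$ cancel in pairs. Hence
\begin{align}\label{cut}
\frac{d}{dt}m_A(y + vt,t) = -\sum_{i \in A, \, j \notin A}\frac{\theta_i(v,1) - \theta_j(v,1)}{\lambda_{ij}^2}|U_{ij}(y + vt,t)|^2.
\end{align}
Call $A$ \emph{leading at $v$} if $\theta_i(v,1) \geq \theta_j(v,1)$ for all $i \in A$ and $j \notin A$. In that case every term of the sum in (\ref{cut}) is nonnegative.

Suppose $c_{ij} \neq c$. Then $\theta_i(c,1) \neq \theta_j(c,1)$, and since $|U_{ij}| = |U_{ji}|$ we may assume that $\theta_i(c,1) > \theta_j(c,1)$. The set $A = \{l \, | \, \theta_l(c,1) \geq \theta_i(c,1)\}$ is leading at $c$, contains $i$, and omits $j$. Integrating (\ref{cut}) and using $|m_A| \leq C\|U_0\|_{L^2}^2$, we obtain condition $(a)$.

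Let $c < c'$ be consecutive speeds. For $v \in (c,c')$ the numbers $\theta_i(v,1)$ are distinct, and their order does not depend on $v$. Let $A_r$ consist of the indices of the $r$ largest. By continuity, $A_r$ is leading at both $c$ and $c'$, so $m_{A_r}$ settles in the sector. Each $m_i$ is a difference $m_{A_r} - m_{A_{r-1}}$. Hence $m$ settles, which is condition $(b)$. Theorem \ref{th1} now follows from Proposition \ref{criterion}.

\section{Proof of Theorem \ref{th2}}\label{sec2}
The case $\eta = 1$ is contained in Theorem \ref{th1}. We therefore take $\eta = -1$ and verify the hypotheses of Proposition \ref{criterion}.

\subsection{Consequences of the conservation laws}
Along a line of speed $v$, equation (\ref{flux}) gives
\begin{align}\label{KLflux}
\begin{aligned}
\frac{dK}{dt} &= (c_1 - v)\frac{|u_1|^2}{\alpha_1} + (c_2 - v)\frac{|u_2|^2}{\alpha_2}, \\
\frac{dL}{dt} &= (c_1 - v)\frac{|u_1|^2}{\alpha_1} + (c_3 - v)\frac{|u_3|^2}{\alpha_3}, \\
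\frac{d(K - L)}{dt} &= (c_2 - v)\frac{|u_2|^2}{\alpha_2} + (v - c_3)\frac{|u_3|^2}{\alpha_3}.
\end{aligned}
\end{align}
If $v = c_j$ and $l \neq j$, one of these right-hand sides is a nonzero multiple of $|u_l|^2$. This proves condition $(a)$. For $c_3 \leq v \leq c_2$, both $K$ and $K - L$ are nondecreasing. Hence $m = K + L$ settles in the sector $(c_3,c_2)$.

\subsection{The remaining sector}
In the sector $(c_2,c_1)$ we have $\xi = x - c_2t$ and $\xi' = c_1t - x$, so that
$$\theta_{13} = \alpha_2\xi, \qquad \theta_{12} = -\alpha_1\xi'.$$
We will use that, for $\phi \in L^1(\R)$,
\begin{align}\label{RL}
\lim_{\tau \to +\infty}\ \sup_{\|B\|_{H^\infty} \leq 2}\bigg|\int_\R \phi(k)e^{ik\tau}B(k)\,dk\bigg| = 0.
\end{align}
Indeed, by density we may assume that the Fourier transform of $\phi$ lies in $C_c^\infty$. For large $\tau$ the integrand then belongs to $H^1$, and the integral vanishes.

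For real $k$, the matrices $\Psi$, $\Phi$, $S$ and their inverses belong to $SU(1,2)$. In particular, $\nu \doteq (1 + |S_{13}|^2)^{1/2}$ satisfies
\begin{align}\label{nu}
\nu^2 = |S_{11}|^2 - |S_{12}|^2 = |S_{23}|^2 + |S_{33}|^2, \qquad 1 \leq \nu \leq |S_{11}|.
\end{align}

\begin{lemma}\label{keylemma}
As $\min(\xi,\xi') \to \infty$,
$$K(x,t) \to \frac{1}{\pi}\int_\R\log\frac{|S_{11}|}{\nu}\,dk.$$
\end{lemma}
\begin{proof}
All eigenfunctions are evaluated at $P = (x,t)$. Define
$$z \doteq e^{-ik\theta_{12}}\frac{\Psi_{12}}{f_1}, \qquad z' \doteq e^{ik\theta_{13}}\,\frac{\overline{\hat{S}_{23}}(\Phi^{-1})_{21} + \overline{\hat{S}_{33}}(\Phi^{-1})_{31}}{\nu h_1}.$$
The first row of $\Psi$ and the first column of $\Phi^{-1}$ satisfy
$$|\Psi_{12}|^2 + |\Psi_{13}|^2 = |f_1|^2 - 1, \qquad |(\Phi^{-1})_{21}|^2 + |(\Phi^{-1})_{31}|^2 = |h_1|^2 - 1.$$
By (\ref{nu}) and the Cauchy--Schwarz inequality, it follows that
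\begin{align}\label{entropy}
\log|f_1| \geq \chi(z), \qquad \log|h_1| \geq \chi(z'), \qquad \chi(\zeta) \doteq -\tfrac{1}{2}\log(1 - |\zeta|^2).
\end{align}

Take the first component of the formula for $w$ in (\ref{Shat}), and the first component of
$$\ell = e_3^T\hat{S}^{-1}\Phi^{-1} = \big(-\overline{\hat{S}_{13}}, \, \overline{\hat{S}_{23}}, \, \overline{\hat{S}_{33}}\big)\Phi^{-1}.$$
These two identities can be written as
\begin{align}\label{zz}
z = \frac{S_{12}}{S_{11}} + e^{ik\alpha_1\xi'}B, \qquad z' = \frac{\bar{S}_{13}}{\nu} + e^{ik\alpha_2\xi}\,\frac{S_{11}}{\nu}B',
\end{align}
where
$$B \doteq \frac{w_1}{S_{11}f_1}, \qquad B' \doteq \frac{\ell_1}{S_{11}h_1}.$$
Since $|z|, |z'| < 1$, equations (\ref{nu}) and (\ref{zz}) show that $|B|, |B'| \leq 2$ on $\R$. For potentials in $C_c^\infty$, the functions $B$ and $B'$ are bounded and analytic in $\C_+$ by Lemma \ref{smoothlemma}. Their $H^\infty$ norms are then at most $2$. By Lemma \ref{L2lemma}, this remains true for $L^2$ potentials.

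The function $\chi$ is nonnegative and convex on the unit disk, so
$$\chi(\zeta) \geq \chi(\zeta_0) + \frac{\re(\bar{\zeta}_0(\zeta - \zeta_0))}{1 - |\zeta_0|^2}.$$
Apply this with $(\zeta,\zeta_0) = (z, S_{12}/S_{11})$ and with $(\zeta,\zeta_0) = (z', \bar{S}_{13}/\nu)$. By (\ref{nu}), the values of $\chi(\zeta_0)$ are $\log(|S_{11}|/\nu)$ and $\log\nu$, respectively. Integrate over the set where $|k| \leq R$ and $|S_{11}(k)| \leq R$. On this set the coefficients of $e^{ik\alpha_1\xi'}B$ and $e^{ik\alpha_2\xi}B'$ are bounded and independent of $P$. By (\ref{RL}), the integrals of the linear terms therefore tend to zero as $\min(\xi,\xi') \to \infty$. We now use (\ref{entropy}) and the inequalities in (\ref{traceL2}), and then let $R \to \infty$. This yields
$$\liminf \pi K \geq \int_\R\log\frac{|S_{11}|}{\nu}\,dk, \qquad \liminf \pi(K_0 - K) \geq \int_\R\log\nu\,dk.$$
By the equality in (\ref{traceL2}), the two right-hand sides add up to $\pi K_0$. The lemma follows.
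\end{proof}

It remains to treat $L$, which we regard as a function of $(\xi,\xi')$. By (\ref{KLflux}), $L$ is nonincreasing in $\xi$ and $L - K$ is nonincreasing in $\xi'$. Thus, for $\xi \geq \xi_0$ and $\xi' \geq \xi_0'$,
$$L(\xi,\xi') \leq L(\xi_0,\xi_0') + K(\xi,\xi') - K(\xi,\xi_0').$$
By Lemma \ref{keylemma}, the difference of the last two terms is uniformly small when $\xi_0$ and $\xi_0'$ are large. Hence $\limsup L \leq \liminf L$ as $\min(\xi,\xi') \to \infty$. So $L$ settles, and so does $m = K + L$. This verifies condition $(b)$ and proves Theorem \ref{th2}.

\section{Proof of Theorem \ref{th3}}\label{sec3}
Convergence in measure will always mean convergence in measure on bounded intervals of the real $k$-axis.

\subsection{Factorization of the scattering matrix}

\begin{lemma}\label{limitlemma}
Fix $j \in \{1,2,3\}$ and $y \in \R$. Let $P_t \doteq (y + c_jt,t)$ and $\Theta = \Theta(P_t)$. As $t \to \infty$,
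\begin{align}\label{jostlimits}
\begin{aligned}
\Psi(P_t) - \Psi^{(j)}(y)\,e^{ik\Theta}S^{(j-1)}\cdots S^{(1)}e^{-ik\Theta} &\to 0, \\
\Phi(P_t)^{-1} - e^{ik\Theta}S^{(3)}\cdots S^{(j+1)}e^{-ik\Theta}\,\Phi^{(j)}(y)^{-1} &\to 0
\end{aligned}
\end{align}
in measure. Empty products are equal to $I$.
\end{lemma}
\begin{proof}
Cut $U(\cdot,t)$ at the points $(c_2 + c_3)t/2$ and $(c_1 + c_2)t/2$ into pieces $W_3, W_2, W_1$, listed from left to right. By Theorem \ref{th2}, $W_l(\cdot + c_lt) \to U^{(l)}$ in $L^2$. We indicate the potential in square brackets. Translation gives $S[W(\cdot - s)] = e^{-iks\Lambda}S[W]e^{iks\Lambda}$, and $M + c_l\Lambda$ commutes with $S^{(l)}$. Lemma \ref{L2lemma} therefore shows that
$$S[W_l] - e^{iktM}S^{(l)}e^{-iktM} \to 0$$
in measure. It also shows that $\Psi[W_j](x) \to \Psi^{(j)}(y)$ and $\Phi[W_j](x) \to \Phi^{(j)}(y)$, where $x = y + c_jt$. For large $t$, the point $x$ lies in the interval belonging to $W_j$, and
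\begin{align*}
\Psi(P_t) &= \Psi[W_j](x)\,e^{ikx\Lambda}S[W_{j-1}]\cdots S[W_1]e^{-ikx\Lambda}, \\
\Phi(P_t)^{-1} &= e^{ikx\Lambda}S[W_3]\cdots S[W_{j+1}]e^{-ikx\Lambda}\,\Phi[W_j](x)^{-1}.
\end{align*}
These identities follow from (\ref{Xeq}) when each piece is smooth and compactly supported in its open interval, and they extend to $L^2$ by continuity. Combining them with the above limits gives (\ref{jostlimits}).
\end{proof}

We have $\Phi^{(j)}(y)^{-1}\Psi^{(j)}(y) = e^{ik\Theta}S^{(j)}e^{-ik\Theta}$ for $\Theta = \Theta(P_t)$. Inserting (\ref{jostlimits}) into (\ref{Shat}), we therefore find $S = S^{(3)}S^{(2)}S^{(1)}$. The first row and the third column of this product are
$$(a_1a_2, \ -\eta a_2\bar{b}_1, \ -\eta\bar{b}_2) \quad \text{and} \quad (-\eta\bar{b}_2, \ -\bar{a}_2\bar{b}_3, \ \bar{a}_2\bar{a}_3)^T.$$
This proves (\ref{abformulas}) and shows that $|a_2|^2 = 1 - \eta|S_{13}|^2$ on $\R$.

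By Lemma \ref{L2lemma} applied to $U^{(2)}$, we have $a_2(i\kappa) = 1 + O(\kappa^{-1})$. If $\eta = -1$, the same lemma shows that $a_2$ is outer with $\log|a_2| \in L^1(\R)$, and (\ref{a2formula}) follows with $\cI = 1$. If $\eta = 1$, then $-\log|a_2(i\kappa)|$ dominates the Poisson integral of $-\log|a_2| \geq 0$. Multiplying by $\kappa$ and letting $\kappa \to \infty$, we again get $\log|a_2| \in L^1(\R)$. Thus (\ref{a2formula}) holds with $\cI$ equal to the inner factor of $a_2$, and $\cI(i\kappa) \to 1$. It remains to identify this factor.

\subsection{The inner factor}
From now on $\eta = 1$. Fix $y \in \R$ and let $P_0 = (y,0)$. The vectors in (\ref{Sdef}) are bounded by $1$ in $\C_+$, so their convergence in measure implies pointwise convergence in $\C_+$. Lemma \ref{limitlemma} gives the following limits at $P_t$:
\begin{align}\label{vectorlimits}
\begin{aligned}
&j = 1: && f \to f^{(1)}(y), && \ell \to e_3^T, \\
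&j = 2: && h \to h^{(2)}(y), && w \to a_2e_2, \\
&j = 3: && g \to g^{(3)}(y), && h \to e_1^T.
\end{aligned}
\end{align}
For $j = 2$ we have used that $\ell \to \ell^{(2)}(y)$ as well, and that $w^{(2)} = a_2e_2$ by (\ref{Shat}).

For a $3 \times 2$ matrix $Q$, let $Q^\times$ denote the cross product of its first and second columns.

\begin{lemma}\label{Qlemma}
There are $3 \times 2$ matrices $Q_1, Q_2, Q_3 \in H^\infty$ of operator norm at most $1$ such that
\begin{align}\label{Qrelations}
\begin{aligned}
f(P_0) &= Q_1\big(f_1^{(1)}, f_2^{(1)}\big)^T, & \ell(P_0)^T &= Q_1^\times, \\
h(P_0)^T &= Q_2\big(h_1^{(2)}, h_3^{(2)}\big)^T, & w(P_0) &= -a_2Q_2^\times, \\
g(P_0) &= Q_3\big(g_3^{(3)}, g_2^{(3)}\big)^T, \qquad & h(P_0)^T &= -Q_3^\times,
\end{aligned}
\end{align}
where the functions with superscripts are evaluated at $y$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{evolutionlemma} to $P_0$ and $P_t$ with $t > 0$. The phases are ordered as follows, and we define $Z_t$ accordingly:
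\begin{align*}
&j = 1: && \theta_1 = \theta_2 > \theta_3, && Z_t \doteq e^{ik\theta_1}T^{-1}, && \cof Z_t = e^{-ik\theta_3}T^T, \\
&j = 2: && \theta_2 > \theta_1 = \theta_3, && Z_t \doteq e^{-ik\theta_1}T^T, && \cof Z_t = e^{ik\theta_2}T^{-1}, \\
&j = 3: && \theta_2 = \theta_3 > \theta_1, && Z_t \doteq e^{ik\theta_3}T^{-1}, && \cof Z_t = e^{-ik\theta_1}T^T.
\end{align*}
Here $\cof Z$ is the cofactor matrix, which satisfies $Zp \times Zp' = (\cof Z)(p \times p')$. In each case $Z_t$ lies in the unit ball of $H^\infty$. By (\ref{transport}), for $j = 1,2,3$ respectively, $Z_t$ maps the value of $f$, $h^T$, $g$ at $P_t$ to its value at $P_0$, and $\cof Z_t$ does the same for $\ell^T$, $w$, $h^T$.

By Montel's theorem, $Z_t$ converges in $\C_+$ to some $Z$ along a sequence $t \to \infty$. In view of (\ref{vectorlimits}), the relations (\ref{Qrelations}) hold with $Q_1 = (Ze_1,Ze_2)$, $Q_2 = (Ze_1,Ze_3)$, and $Q_3 = (Ze_3,Ze_2)$ in the three cases.
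\end{proof}

The following lemma, with $y = 0$, finishes the proof of Theorem \ref{th3}.

\begin{lemma}\label{gcdlemma}
The greatest common inner divisor of the components of $w(P_0)$ is the inner factor of $a_2$. The components of $\ell(P_0)$ have no nonconstant common inner divisor, and neither do those of $h(P_0)$.
\end{lemma}
\begin{proof}
Let $v$ be one of $\ell$, $w$, $h$, and let $J$ be an inner function dividing $v(P_0)$. Then $|v(P_0)| \leq |J|$ in $\C_+$. By Lemma \ref{L2lemma}, $|v(P_0)| \to 1$ along the imaginary axis, so $J$ has no factor $e^{ik\sigma}$ with $\sigma > 0$.

Let $P$ be any point. By Lemma \ref{evolutionlemma}, there is a $\tau \geq 0$ such that $e^{ik\tau}v(P)$ is the product of $v(P_0)$ and an $H^\infty$ matrix. Hence $J$ divides $e^{ik\tau}v(P)$. As $J$ has no exponential factor, it divides $v(P)$, and so $|v(P)| \leq |J|$ in $\C_+$.

Now take the limits in (\ref{vectorlimits}). For $v = \ell$ and $v = h$ we get $|J| \geq 1$, so $J$ is constant. For $v = w$ we get $|a_2| \leq |J|$, so $J$ divides $a_2$. Conversely, the inner factor of $a_2$ divides $w(P_0)$ by (\ref{Qrelations}).
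\end{proof}

\section{Proof of Theorem \ref{th4}}\label{sec4}
We show that the matrices of Lemma \ref{Qlemma} are the required inner bases. Let $Q$ be one of them. Then $Q^\times$ equals $\ell^T$, $-w/a_2$, or $-h^T$. On $\R$, equation (\ref{Shat}) gives $|w|^2 = |S_{11}|^2 + |S_{12}|^2 = |a_2|^2$. Thus $|Q^\times| = 1$ almost everywhere in all three cases. Now $|Q^\times|$ is the product of the two singular values of $Q$, and both are at most $1$. Hence $Q^\dagger Q = I$ almost everywhere.

The rows $w^T$ and $w^T/a_2$ define the same space in (\ref{BL}), so it suffices to prove (\ref{BL}) for $v = (Q^\times)^T$. Clearly $vQ = 0$. Conversely, suppose $\phi \in H^2(\C^3)$ and $v\phi = 0$. Almost everywhere on $\R$, the kernel of $v$ is the range of $Q$. Thus $\phi = Q\zeta$ with $\zeta \doteq Q^\dagger\phi \in L^2$. Taking cross products with the columns of $Q$ shows that $\zeta_rQ^\times \in H^2(\C^3)$ for $r = 1,2$. So $\zeta_r$ is the boundary value of a function of bounded type. If $\zeta_r \not\equiv 0$, the inner denominator in its reduced canonical factorization divides every component of $Q^\times$, and is therefore constant by Lemma \ref{gcdlemma}. Hence $\zeta_r$ is in the Smirnov class. Since it is square integrable on $\R$, it belongs to $H^2$. This proves (\ref{BL}).

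As $k = i\kappa \to i\infty$, Lemma \ref{L2lemma} and the left-hand relations in (\ref{Qrelations}) show that the first columns of $Q_1, Q_2, Q_3$ tend to $e_1, e_1, e_3$. The right-hand relations show that the vectors $Q_j^\times$ tend to $e_3, -e_2, -e_1$. The second columns have norm at most $1$, so they must tend to $e_2, e_3, e_2$. This is the stated normalization, and it fixes the unitary factor in (\ref{BL}).

Finally, multiplying the left-hand relations in (\ref{Qrelations}) by $Q_j^\dagger$ gives
$$F_1 = f_2^{(1)}, \qquad F_2 = h_3^{(2)}, \qquad F_3 = g_2^{(3)}.$$
Theorem \ref{th4} now follows from (\ref{recover}), applied to $U^{(1)}$, $U^{(2)}$, and $U^{(3)}$.

\appendix

\section{The Cauchy problem in $L^2$}\label{appA}
For a compact time interval $J$ containing $0$, let
$$\|U\|_J \doteq \sum_{i \neq j}\Big\|\sup_{t \in J}|U_{ij}(\cdot + c_{ij}t,t)|\Big\|_{L^2(\R)}.$$
By a solution of (\ref{Nwave}) we mean a measurable $U$ with $U^\dagger = -EUE$ such that all the norms $\|U\|_J$ are finite and, for almost every $y$ and all $t$,
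\begin{align}\label{duhamel}
U_{ij}(y + c_{ij}t,t) = U_{ij}(y,0) + \sum_{l \neq i,j}(c_{lj} - c_{il})\int_0^t(U_{il}U_{lj})(y + c_{ij}s,s)\,ds.
\end{align}

\begin{lemma}[Global well-posedness]\label{cauchylemma}
In the settings of Theorems \ref{th1} and \ref{th2}, each $U_0 \in L^2(\R)$ gives rise to a unique global solution. It belongs to $C(\R;L^2)$ and depends continuously on $U_0$ in each norm $\|\cdot\|_J$. The integrated form of (\ref{flux}) holds along every line. If $U_0 \in C_c^\infty$, the solution is smooth and its support spreads at finite speed.
\end{lemma}
\begin{proof}
If $c_{il} \neq c_{lj}$, the change of variables $(x,t) \mapsto (x - c_{il}t, x - c_{lj}t)$ gives
$$\|U_{il}U'_{lj}\|_{L^2(\R \times J)} \leq C\|U\|_J\|U'\|_J.$$
By the Cauchy--Schwarz inequality in $s$, the bilinear map defined by the integrals in (\ref{duhamel}) has norm at most $C|J|^{1/2}$. Picard iteration gives local existence, uniqueness, and Lipschitz dependence on a time interval that depends only on $\|U_0\|_{L^2}$. Continuity in $t$ follows by dominated convergence. The iteration preserves the symmetry of $U$ and the finite speed of propagation. The same bilinear bound, applied successively to the $x$-derivatives, propagates smoothness on the same interval.

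For data in $C_c^\infty$, equation (\ref{flux}) follows from (\ref{MR}). If $v \neq c_{ij}$, then for every $y$,
$$\int_J|U_{ij}(y + vt,t)|^2dt \leq |v - c_{ij}|^{-1}\|U\|_J^2,$$
and the same bound applies to differences of solutions. Entries with $c_{ij} = v$ do not appear in (\ref{flux}). Hence (\ref{flux}) and the conservation of the total mass pass to $L^2$ limits. By (\ref{mass}), the $L^2$ norm stays bounded, so the solution is global.
\end{proof}

\section{Direct scattering for $L^2$ potentials}\label{appB}
In this appendix $U = U(x)$ has the form (\ref{Udef}), and $K(x)$ and $K_0$ are as in (\ref{KL}). For real $k$, the matrices $\Psi$, $\Phi$, $S$ take values in the group
$$G \doteq \{X \, | \, X^\dagger EX = E, \ \det X = 1\}.$$

\begin{lemma}[Smooth potentials]\label{smoothlemma}
Let $U \in C_c^\infty(\R)$. Then $f,g,h,\ell$ are entire in $k$ and bounded for $\im k \geq 0$, and they have the following properties.
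\begin{enumerate}[$(a)$]
\item Let $k = i\kappa$ with $\kappa \to \infty$. Then $f, h^T \to e_1$ and $g, \ell^T \to e_3$ uniformly in $x$, $\kappa(1 - S_{11}) \to \eta K_0$, and
\begin{align}\label{recover}
\kappa\alpha_1f_2 \to \eta\bar{u}_1, \qquad \kappa\alpha_2h_3 \to -u_2, \qquad \kappa\alpha_3g_2 \to u_3 \qquad \text{in } L^2(\R,dx).
\end{align}
These limits are uniform for $U$ in relatively compact subsets of $L^2$.

\item If $\eta = 1$, then $|f|, |g|, |h|, |\ell| \leq 1$ in $\C_+$. If $\eta = -1$, then $1/f_1$, $1/h_1$, $1/S_{11}$ and all components of $f/f_1$, $\ell/f_1$, $g/h_1$, $h/h_1$ are analytic and bounded by $1$ in $\C_+$.

\item If $\eta = -1$, the integrals over $k \in \R$ of $\log|f_1(x,k)|$, $\log|h_1(x,k)|$, and $\log|S_{11}(k)|$ equal $\pi K(x)$, $\pi(K_0 - K(x))$, and $\pi K_0$, respectively.

\item For $\delta > 0$, the set of real $k$ with $\|\Psi(x,k) - I\| > \delta$ has measure at most $C_\delta\|U\|_{L^2(x,\infty)}^2$. The same holds for $\Phi$ with the interval $(-\infty,x)$.
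\end{enumerate}
\end{lemma}
\begin{proof}
The four vectors satisfy the Volterra equations
\begin{align*}
f_j(x) &= \delta_{j1} - \int_x^\infty e^{ik\lambda_{1j}(x' - x)}(Uf)_j\,dx', \\
\ell_j(x) &= \delta_{j3} + \int_x^\infty e^{ik\lambda_{j3}(x' - x)}(\ell U)_j\,dx', \\
h_j(x) &= \delta_{j1} - \int_{-\infty}^x e^{ik\lambda_{1j}(x - x')}(hU)_j\,dx', \\
g_j(x) &= \delta_{j3} + \int_{-\infty}^x e^{ik\lambda_{j3}(x - x')}(Ug)_j\,dx',
\end{align*}
where $\lambda_{jj} = 0$. The exponentials are bounded for $\im k \geq 0$, which gives the first assertion. The four equations have the same structure, so we write the estimates for $f$. Note that $S_{11} = f_1(x)$ for $x$ to the left of the support of $U$.

$(a)$ Let $k = i\kappa$ and $A = \|U\|_{L^2}$. For $j = 2,3$, Young's inequality gives
$$\|f_j\|_{L^\infty} \leq CA\kappa^{-1/2}\|f\|_{L^\infty}, \qquad \|f_j\|_{L^2} \leq CA\kappa^{-1}\|f\|_{L^\infty}.$$
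Since $U_{11} = 0$, it follows that $\|f_1 - 1\|_{L^\infty} \leq CA^2\kappa^{-1}\|f\|_{L^\infty}$. For $\kappa/A^2$ large we conclude that $\|f\|_{L^\infty} \leq 2$ and
\begin{align}\label{largekappa}
|f - e_1| \leq CA\kappa^{-1/2}, \qquad |f_1 - 1| \leq CA^2\kappa^{-1}.
\end{align}
The same proof works on a half-line, so at a given $x$ we may take $A = \|U\|_{L^2(x,\infty)}$.

For $j = 2,3$, the function $\kappa\lambda_{1j}f_j$ is the convolution of $-(Uf)_j$ with an approximate identity, and $(Uf)_j \to U_{j1}$ in $L^2$ by (\ref{largekappa}). Hence $\kappa\lambda_{1j}f_j \to -U_{j1}$ in $L^2$, uniformly on relatively compact sets of potentials. Inserting this into the equation for $f_1$, and arguing likewise for $h$, we find
\begin{align}\label{residues}
\kappa(1 - f_1(x)) \to \eta K(x), \qquad \kappa(1 - h_1(x)) \to \eta(K_0 - K(x)),
\end{align}
uniformly in $x$. This proves $(a)$.

$(b)$ If $\eta = 1$, the vectors have norm $1$ on $\R$, and the maximum principle applies. If $\eta = -1$ and $\im k \geq 0$, then
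$$\partial_x(f^\dagger Ef) = -2(\im k)(\alpha_1|f_2|^2 + \alpha_2|f_3|^2) \leq 0,$$
so $|f_1|^2 \geq f^\dagger Ef \geq 1$. Similarly $|h_1| \geq 1$. For $X \in G$, every entry of $X$ and of $X^{-1}$ is bounded by $|X_{11}|$. The listed quotients are therefore bounded by $1$ on $\R$, and hence in $\C_+$.

$(c)$ The function $\log|f_1|$ is nonnegative, bounded, and harmonic, so
$$\pi\kappa\log|f_1(x,i\kappa)| = \int_\R\frac{\kappa^2}{k^2 + \kappa^2}\log|f_1(x,k)|\,dk.$$
Let $\kappa \to \infty$ and use (\ref{residues}). The other two formulas are proved in the same way.

$(d)$ Suppose $\|F\|_{H^\infty} \leq 1$ and $|1 - F(i\kappa)| \leq D/\kappa$ for large $\kappa$. The argument in $(c)$, applied to $1 - \re F$, gives
$$\int_\R|1 - F|^2dk \leq 2\int_\R(1 - \re F)\,dk \leq 2\pi D.$$
By $(b)$, (\ref{largekappa}), and the analogue of (\ref{largekappa}) for $\ell$, we can use this with $D = C\|U\|_{L^2(x,\infty)}^2$. We take $F = f_1$ and $F = \ell_3$ if $\eta = 1$, and $F = 1/f_1$ and $F = \ell_3/f_1$ if $\eta = -1$. On $\R$ we have $f_1 = \Psi_{11}$ and $\ell_3 = \bar{\Psi}_{33}$. The set $\{X \in G \, | \, |X_{11}| \leq 2\}$ is compact, and its only element with $X_{11} = X_{33} = 1$ is $I$. Thus $\Psi$ is close to $I$ wherever both functions $F$ are close to $1$, and Chebyshev's inequality gives the claim. For $\Phi$, use $h_1$ and $g_3$.
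\end{proof}

\begin{lemma}[Square integrable potentials]\label{L2lemma}
For each $x$, the maps $U \mapsto \Psi(x,\cdot), \Phi(x,\cdot), S$ extend to continuous maps from $L^2(\R)$ into the $G$-valued measurable functions on $\R$, with convergence in measure on bounded intervals. Parts $(a)$ and $(b)$ of Lemma \ref{smoothlemma} remain valid. If $\eta = -1$, then $S_{11}$ is outer and
\begin{align}\label{traceL2}
\begin{gathered}
\int_\R\log|f_1|\,dk \leq \pi K(x), \qquad \int_\R\log|h_1|\,dk \leq \pi(K_0 - K(x)), \\
\int_\R\log|S_{11}|\,dk = \pi K_0.
\end{gathered}
\end{align}
\end{lemma}
\begin{proof}
Let $U_p \in C_c^\infty$ converge to $U$ in $L^2$ as $p \to \infty$. For $R > x$, write
$$\Psi_p(x) = Y_pZ_p, \qquad Z_p \doteq e^{ik(x - R)\Lambda}\Psi_p(R)e^{-ik(x - R)\Lambda},$$
where $Y_p$ is the value at $x$ of the solution of (\ref{Xeq}) which equals $I$ at $R$. For fixed $R$, the sequence $Y_p$ converges locally uniformly in $k$, because $U_p \to U$ in $L^1(x,R)$. By part $(d)$ of Lemma \ref{smoothlemma}, $Z_p \to I$ in measure as $R \to \infty$, uniformly in $p$. The sequence $\Psi_p(x)$ is bounded in measure, by unitarity if $\eta = 1$ and by part $(c)$ if $\eta = -1$. Hence $\Psi_p(x) - Y_p = \Psi_p(x)(I - Z_p^{-1})$ is small in measure for large $R$, uniformly in $p$. It follows that $\Psi_p(x)$ is Cauchy in measure on bounded intervals. The same holds for $\Phi_p(x)$, and thus for $S_p$. Since the approximating sequence was arbitrary, the limits define continuous extensions.

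A bounded sequence in $H^\infty$ which converges in measure also converges pointwise in $\C_+$, by the Poisson formula, and its limit lies in $H^\infty$. This extends part $(b)$. Part $(a)$ extends because of its uniformity, with Fatou's lemma in the case of (\ref{recover}). Fatou's lemma also gives the two inequalities in (\ref{traceL2}).

Let $\eta = -1$ and put $d(X) \doteq \log|X_{11}| \geq 0$ for $X \in G$. It remains to show that $d(S_p) \to d(S)$ in $L^1(\R)$. This gives the equality in (\ref{traceL2}). It also lets us pass to the limit in the Poisson formula for $\log|(S_p)_{11}|$, which shows that $S_{11}$ is outer.

If $|X_{11}| = \cosh s$ and $|X'_{11}| = \cosh s'$ with $s,s' \geq 0$, then $|(XX')_{11}| \leq \cosh(s + s')$ by the Cauchy--Schwarz inequality. Since $\cosh 2s \leq \cosh^4s$, we get $d(XX') \leq 4d(X) + 4d(X')$. Taking $x = -R$ above, we obtain
$$d(S_p) \leq 16\big(d(\Phi_p(-R)) + d(Y_p) + d(\Psi_p(R))\big).$$
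By part $(c)$, the first and last terms have small integrals for large $R$, uniformly in $p$. For fixed $R$, the middle term is uniformly bounded on bounded intervals. So the sequence $d(S_p)$ is uniformly integrable on bounded intervals. Moreover, by parts $(a)$ and $(c)$,
$$\int_\R\frac{k^2}{k^2 + \kappa^2}\,d(S_p)\,dk = \pi K_0[U_p] - \pi\kappa\log|(S_p)_{11}(i\kappa)| \to 0, \qquad \kappa \to \infty,$$
uniformly in $p$. Hence $\int_{|k| > \kappa}d(S_p)\,dk \to 0$ uniformly in $p$, and Vitali's theorem gives the convergence in $L^1(\R)$.
\end{proof}

\end{document}
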